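\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{A nearly tight bound for blow-ups of clique subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $r$-blow-up of a graph is obtained by replacing each vertex by $r$ vertices and each edge by a copy of $K_{r,r}$. We prove that, for fixed $r\ge2$ and $t\ge3$, every $n$-vertex graph with at least $n^{2-1/r}(\log\log n)^{1/(2r-1)+o(1)}$ edges contains the $r$-blow-up of a subdivision of $K_t$ in which all paths have the same length. Random graphs show that $\Omega(n^{2-1/r})$ edges are necessary, so the bound is tight up to a factor smaller than $\log\log n$. The earlier bounds, due to Janzer for cycles and to Jiang, Letzter, Methuku and Yepremyan for clique subdivisions, lose a power of $\log n$. Whether $O(n^{2-1/r})$ edges suffice remains open.
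\end{abstract}

\section{Introduction}\label{s1}

For a graph or a family of graphs $\mathcal F$, the Tur\'an number $\ex(n,\mathcal F)$ is the largest number of edges in an $n$-vertex graph that contains no member of $\mathcal F$. When $\mathcal F$ includes a bipartite graph, even the order of magnitude of this function is rarely known. The basic estimate is the bound $\ex(n,K_{r,s})=O(n^{2-1/r})$ of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. F\"uredi~\cite{Fur} and Alon, Krivelevich and Sudakov~\cite{AKS} extended it to bipartite graphs whose degrees on one side are at most $r$.

Blow-ups give another source of graphs with this exponent. The \emph{$r$-blow-up} $F[r]$ of a graph $F$ is obtained by replacing the vertices of $F$ by disjoint independent sets of size $r$, and the edges by complete bipartite graphs. Grzesik, Janzer and Nagy~\cite{GJN} proved that $\ex(n,T[r])=O(n^{2-1/r})$ for every tree $T$. They conjectured that, in general, $\ex(n,F)=O(n^{2-\alpha})$ implies $\ex(n,F[r])=O(n^{2-\alpha/r})$. The same principle suggests that if linearly many edges force a member of some family, then about $n^{2-1/r}$ edges should force the $r$-blow-up of a member. The classical families forced by linearly many edges are cycles and clique subdivisions.

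\subsection{Blow-ups of cycles}

Let $\mathcal C[r]=\{C_{2k}[r]:k\ge2\}$. In the random graph with edge probability $\frac12n^{-1/r}$, the expected number of copies of $C_j[r]$ is at most $2^{-r^2j}$. Hence some graph with $\Omega(n^{2-1/r})$ edges contains no $r$-blow-up of a cycle. Jiang and Newman~\cite{JN} asked whether $\ex(n,\mathcal C[r])\le n^{2-1/r+o(1)}$. Janzer~\cite{Jan} confirmed this by counting homomorphisms of cycles. He obtained
\[
\ex(n,\mathcal C[r])=O\bigl(n^{2-1/r}(\log n)^{7/r}\bigr)
\]
and asked whether the logarithmic factor can be removed.

\begin{problem}[\cite{Jan}]\label{prob}
Is $\ex(n,\mathcal C[r])=\Theta(n^{2-1/r})$?
\end{problem}

\subsection{Blow-ups of subdivisions}

Mader~\cite{Mad} showed that a sufficiently large constant average degree forces a subdivision of $K_t$. The correct order $t^2$ of this constant was found by Bollob\'as and Thomason~\cite{BT} and by Koml\'os and Szemer\'edi~\cite{KS}. Let $TK_t^{(\ell)}$ be the subdivision of $K_t$ in which every edge becomes a path of length $\ell$. Such subdivisions are called \emph{balanced}. Liu and Montgomery~\cite{LM} proved Thomassen's conjecture that a large constant average degree also forces a balanced subdivision of $K_t$.

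A version of Mader's theorem for blow-ups was given by Jiang, Letzter, Methuku and Yepremyan~\cite{JLMY}. Using random walks in expanders, they showed that $n^{2-1/r}(\log n)^{60/r}$ edges force the $r$-blow-up of a subdivision of $K_t$. Our main result replaces the power of $\log n$ by a small power of $\log\log n$, and it finds a balanced subdivision.

\begin{theorem}\label{main}
Let $r\ge2$ and $t\ge3$ be integers, let $\xi>0$, and let $n$ be sufficiently large. Every $n$-vertex graph with at least
\[
n^{2-1/r}(\log\log n)^{\frac1{2r-1}+\xi}
\]
edges contains $TK_t^{(\ell)}[r]$ for some even $\ell\le(\log n)^8$.
\end{theorem}

Every subdivision of $K_t$ contains a cycle, so the lower bound $\Omega(n^{2-1/r})$ applies here too. The case $t=3$ gives the following.

\begin{corollary}\label{cor}
For every $r\ge2$, we have $\ex(n,\mathcal C[r])\le n^{2-1/r}(\log\log n)^{1/(2r-1)+o(1)}$.
\end{corollary}

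Corollary~\ref{cor} does not fully answer Problem~\ref{prob}. For $r=2$, for example, it reduces the gap between the upper and lower bounds from $(\log n)^{7/2}$ to $(\log\log n)^{1/3+o(1)}$.

\medskip
\noindent\textbf{Notation.} For a set $X$ of vertices of a graph $G$, we write $N(X)$ for its common neighbourhood in $G$. An $r$-set is a set of $r$ vertices of $G$. A \emph{walk} of length $a$ is a sequence $e=(X_0,\dots,X_a)$ of $r$-sets with $X_{i+1}\subseteq N(X_i)$ for all $i<a$. We write $V(e)=X_0\cup\dots\cup X_a$. The reverse of $e$ is denoted by $\bar e$, and the concatenation of $e$ and $f$ by $ef$. A walk is \emph{simple} if its terms are pairwise disjoint, in which case it is the $r$-blow-up of a path. Inequalities between measures are meant pointwise. Logarithms are natural unless a base is shown.

\section{Proof overview}\label{s2}

We derive Theorem~\ref{main} by applying the next lemma twice. The first application has $\delta=1$, which makes condition~(ii) trivial. The resulting bound, applied to small subgraphs, then verifies~(ii) for $\delta$ close to $K^{-1/r}$.

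\begin{lemma}\label{key}
Let $r\ge2$, $t\ge3$ and $0<\gamma<1/2$. Let $K$ be an integer that is sufficiently large in terms of $r,t,\gamma$, and let $K^{-1/r}\le\delta\le1$. Let $G$ be an $n$-vertex graph with $e(G)\ge rK^{1/r}n^{2-1/r}$ such that
\begin{itemize}
\item[(i)] $\delta^{r-1}\log\log n\le K^{1-\gamma}$;
\item[(ii)] for every $r$-set $Y$ with $|N(Y)|\ge K$, the set
\[
T(Y)=\{v\in V(G):|N(v)\cap N(Y)|>\delta|N(Y)|\}
\]
has at most $K^{1-\gamma}$ elements.
\end{itemize}
Then $G$ contains $TK_t^{(\ell)}[r]$ for some even $\ell\le(\log n)^8$.
\end{lemma}

As in~\cite{Jan,JLMY}, we work in an auxiliary graph whose vertices are $r$-sets. As in~\cite{JLMY}, we join the branch vertices by random walks. One step of a random walk may use a given vertex of $G$ with probability about $1/K$, while the walk needs a polylogarithmic number of steps to mix. Since $K$ is smaller than $\log\log n$, we cannot expect the ordinary random walk to be simple. We therefore modify it in two stages.

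\medskip
\noindent\textbf{Step 1. Short blocks.} We cut the walk into blocks of length about $(\log K)^2$. It is unlikely that two consecutive blocks repeat a vertex, or that they use a vertex of $T(Y)$ near an occurrence of $Y$. We forbid these events and adjust the transition probabilities between blocks. The adjustment keeps the process stationary, and it raises the conditional probability of each block by at most a constant factor.

\medskip
\noindent\textbf{Step 2. Long blocks.} We may assume that $G$ has no large complete bipartite subgraph. This implies that, after a short delay, each step of the new process meets a given set of polylogarithmic size with probability at most about $\delta^{r-1}/K$. The main term of this bound does not depend on the size of the set. We can therefore form blocks of length about $\log\log n$ and require each of them to avoid every vertex that could be predicted one block before it starts. After a second adjustment of the transition probabilities, any given vertex appears in a distant block with only polylogarithmically small probability. The final process is simple with high probability for long enough to mix.

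\medskip
Section~\ref{s3} contains the deduction of Theorem~\ref{main} and the construction of the auxiliary graph. In Section~\ref{s4} we describe the adjustment used in both steps, and we prove Lemma~\ref{key} assuming that the long blocks exist. The hitting estimate is proved in Section~\ref{s5}, and the blocks are constructed in Section~\ref{s6}.

\section{The auxiliary graph}\label{s3}

We begin with the reduction to Lemma~\ref{key}.

\begin{proof}[Proof of Theorem~\ref{main} assuming Lemma~\ref{key}]
Apply Lemma~\ref{key} to $m$-vertex graphs with $\gamma=1/3$, $\delta=1$ and $K=\lceil(\log\log m)^2\rceil$. All the sets $T(Y)$ are then empty, so we obtain the following for large $m$.
\begin{itemize}
\item[($*$)] Every graph with at most $m$ vertices and at least $m^{2-1/r}\log m$ edges contains $TK_t^{(\ell)}[r]$ for some even $\ell\le(\log m)^8$.
\end{itemize}
Now let $G$ be as in the theorem. Choose $0<\gamma<1/(2r)$ so that
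\[
\beta:=\frac1{(2r-1)(1-r\gamma)}<\frac1{2r-1}+\xi .
\]
Set $K=\lceil(\log\log n)^{r\beta}\rceil$ and $\delta=K^{-1/r+2\gamma}$. For large $n$ we have $e(G)\ge rK^{1/r}n^{2-1/r}$. Condition~(i) holds because $K^{1-\gamma}\delta^{1-r}=K^{1/(r\beta)}\ge\log\log n$. If (ii) also holds, then Lemma~\ref{key} finishes the proof.

Suppose that (ii) fails for some $Y$, and take $T\subseteq T(Y)$ of size $\lceil K^{1-\gamma}\rceil$. By averaging, there is a set $Z\subseteq N(Y)$ of size $K$ such that at least $\delta K|T|$ pairs in $T\times Z$ are adjacent. Then $G[T\cup Z]$ has at most $2K$ vertices and at least $\frac12K^{2-1/r+\gamma}$ edges. We conclude by applying ($*$) with $m=2K\le n$.
\end{proof}

For the rest of the paper, we fix $G$, $K$ and $\delta$ as in Lemma~\ref{key}. Implicit constants depend only on $r,t,\gamma$. The notation $o(1)$ refers to $K\to\infty$ and is uniform in $G$ and $\delta$. Put $\sigma=rt^2$. Since $K_{\sigma,\sigma}$ contains $TK_t^{(2)}[r]$, we may assume that $G$ is $K_{\sigma,\sigma}$-free. Thus, for every $S\subseteq V(G)$,
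\begin{equation}\label{kst}
\text{at most $\sigma|S|^\sigma$ vertices of $G$ have at least $\sigma$ neighbours in $S$.}
\end{equation}

We use a weighted form of the standard maximal subgraph argument, which gives a minimum degree condition and expansion at the same time; see~\cite{KS,Tom} and \cite[Section~3]{KW}. Weights of sets are defined by summation.

\begin{lemma}\label{maximal}
Let $V$ be a finite set, let $w:V\times V\to[0,\infty)$ be symmetric, and let $\pi:V\to(0,\infty)$. Let $\varphi$ be a positive nondecreasing function on the nonempty subsets of $V$. Put $\rho(U)=w(U,U)/\pi(U)$, and choose a nonempty $U\subseteq V$ maximizing $\rho(U)/\varphi(U)$. Then
\begin{itemize}
\item[(a)] $w(W,W)\le\rho(U)\pi(W)\varphi(W)/\varphi(U)$ for all nonempty $W\subseteq U$;
\item[(b)] $w(x,U)\ge\rho(U)\pi(x)/2$ for all $x\in U$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) restates the maximality of $U$. For $W=U\setminus\{x\}$ it gives
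$\rho(U)\pi(U)-2w(x,U)\le w(W,W)\le\rho(U)\pi(W)$, which also holds when $W$ is empty. This proves (b).
\end{proof}

Let $\Gamma_0$ be the graph on all $r$-sets in which $X$ and $Y$ are adjacent when $Y\subseteq N(X)$. For the subgraph $\Gamma$ in the next lemma, $\vol(W)$ denotes the sum of the degrees in $\Gamma$ of the members of $W$.

\begin{lemma}\label{aux}
There are a subgraph $\Gamma$ of $\Gamma_0$ with $N\ge K$ vertices and a number $1\le\kappa=O(\log K)$ with the following properties.
\begin{itemize}
\item[(a)] Every $X\in V(\Gamma)$ satisfies $|N(X)|\ge K$ and $\deg_\Gamma(X)\ge\binom{|N(X)|}{r}/\kappa$.
\item[(b)] Put $\Lambda=\log\log N$ and $M=e^{\Lambda^2}$. Every $W\subseteq V(\Gamma)$ with $|W|\le M$ satisfies $2e(\Gamma[W])\le\vol(W)/32$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ be the adjacency matrix of $\Gamma_0$, and let $\pi(X)=\binom{|N(X)|}{r}$ be the degree of $X$ in $\Gamma_0$. The average degree $d$ of $G$ is at least $2rK^{1/r}n^{1-1/r}$. By convexity,
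\[
\sum_X|N(X)|=\sum_{v}\binom{\deg_G(v)}{r}\ge n(d/r)^r\ge4Kn^r .
\]
By convexity again, the average of $\pi(X)$ is at least $\binom{4K}{r}\ge16\binom Kr$. Let $V$ consist of the $r$-sets with $|N(X)|\ge K$. The other $r$-sets account for at most $1/16$ of the degree sum of $\Gamma_0$, so $\rho(V)\ge1/2$.

Let $\psi(x)=\log\log\log\max\{x,e^{e^e}\}$. Apply Lemma~\ref{maximal} with $\varphi(U)=\psi(|U|)$, and put $\Gamma=\Gamma_0[U]$ and $\kappa=2/\rho(U)$. Then (a) holds. We have $\rho(U)\ge1/(2\psi(n^r))$, and condition~(i) of Lemma~\ref{key} gives $\log\log n\le K^2$. Hence $\kappa=O(\log K)$, and so $N\ge\binom Kr/\kappa\ge K$. Finally, if $|W|\le M$, then
\[
2e(\Gamma[W])\le\rho(U)\pi(W)\frac{\psi(M)}{\psi(N)}\le2\vol(W)\frac{\psi(M)}{\psi(N)} .
\]
Since $\psi(M)=\log(2\psi(N))$ and $N$ is large, (b) follows.
\end{proof}

We fix $\Gamma$, $N$, $\kappa$, $\Lambda$ and $M$, and from now on all walks lie in $\Gamma$. By the \emph{ordinary random walk} we mean the walk that moves to a uniformly random neighbour in $\Gamma$. Lemma~\ref{aux}(a) shows that it satisfies
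\begin{equation}\label{spread}
\PP[v\in X_1\mid X_0=X]\le\kappa r/K\qquad\text{for all }X\in V(\Gamma)\text{ and }v\in V(G).
\end{equation}
Since $K\le N\le n^r$, we also have
\begin{equation}\label{sizes}
\delta^{r-1}\Lambda=O(K^{1-\gamma}),\qquad\Lambda=O(K^2),\qquad\log K\le\log N .
\end{equation}

\section{Random walks without conflicts}\label{s4}

In this section we prove Lemma~\ref{key}, apart from the construction of the blocks. The first lemma removes a sparse set of pairs from a product measure without changing the marginals.

\begin{lemma}\label{coupling}
Let $p$ be a probability measure with full support on a finite set $\Omega$. Suppose that a symmetric set of pairs in $\Omega^2$ is \emph{forbidden}, and that for each $e\in\Omega$ the set of $f$ with $(e,f)$ forbidden has measure at most $1/10$. Then there is a symmetric function $q:\Omega^2\to[0,2]$ that vanishes on the forbidden pairs and satisfies, for every $e\in\Omega$,
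\[
\sum_fq(e,f)p(f)=1\qquad\text{and}\qquad\sum_f|q(e,f)-1|\,p(f)\le\frac12 .
\]
\end{lemma}

\begin{proof}
For a forbidden pair $(e,f)$, consider the pairs $(e',f')$ such that none of $(e,f')$, $(e',f)$ and $(e',f')$ is forbidden. They have $p\times p$ measure at least $7/10$. Let $p_{ef}$ be $p\times p$ conditioned on this set, so that $p_{ef}\le2(p\times p)$.

Start with the measure $p\times p$. For every forbidden $(e,f)$ and every $(e',f')$, subtract the mass $p(e)p(f)p_{ef}(e',f')$ from each of $(e,f)$ and $(e',f')$, and add it to each of $(e,f')$ and $(e',f)$. This preserves both marginals and leaves no mass on the forbidden pairs. Any other pair $(x,y)$ gains at most $\frac15p(x)p(y)$ in each of the roles $(e,f')$ and $(e',f)$. It loses at most $\frac15p(x)p(y)$ in the role $(e',f')$.

Let $q$ be the density of the resulting measure with respect to $p\times p$, averaged with its transpose. It is $0$ on the forbidden pairs and lies in $[4/5,7/5]$ elsewhere. The second sum in the statement is therefore at most $1/10+2/5$.
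\end{proof}

\begin{definition}
A \emph{block measure} of length $a$ is a probability measure $\mu$ on the walks of length $a$ that is invariant under reversal. We write $\mu(X)$ for the measure of the walks starting at $X$. If $\mu(X)>0$, then $\mu_X$ denotes $\mu$ conditioned on starting at $X$. A \emph{$\mu$-pair} $(e,f)$ is obtained by choosing $X$ with probability $\mu(X)$ and then choosing $e$ and $f$ independently from $\mu_X$.
\end{definition}

\begin{lemma}\label{chain}
Let $\mu$ be a block measure and let $0<\eta\le10^{-5}$. Suppose that some walks are declared \emph{bad}, that every closed walk is bad, and that the reverse of a bad walk is bad. Suppose also that a symmetric \emph{conflict} relation is given on pairs of walks with the same start. Assume that the bad walks have measure at most $\eta$, and that a $\mu$-pair is in conflict with probability at most $\eta$.

Then there are a block measure $\nu$ and a stationary Markov chain $e_1,e_2,\dots$ with marginal $\nu$, where $e_i$ is a walk from $Z_{i-1}$ to $Z_i$, such that the following hold.
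\begin{itemize}
\item[(a)] Almost surely, no $e_i$ is bad and no $\bar e_i$ is in conflict with $e_{i+1}$.
\item[(b)] For every $j$, the sequences $(e_1,\dots,e_j)$ and $(\bar e_j,\dots,\bar e_1)$ have the same law.
\item[(c)] For $i\ge0$, the law of $e_{i+1}$ given $Z_0,e_1,\dots,e_i$ is at most $32\mu_{Z_i}$.
\item[(d)] A $\nu$-pair is in conflict with probability at most $16\sqrt\eta$.
\item[(e)] There is a set $A\subseteq V(\Gamma)$ with $\sum_{X\in A}\nu(X)=1/2$ such that
\[
\PP[Z_0=X,\ Z_k=Y]\ge\nu(X)\nu(Y)
\]
for all $X,Y\in A$ and all even $k\ge(\log N)^4$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The measure $\nu$.} Let $V=\{X:\mu(X)\ge1/(100N)\}$. Call a walk $e$ starting at $X$ \emph{unsuitable} if $X\notin V$, or if the walks in conflict with $e$ have $\mu_X$-measure greater than $\sqrt\eta$. Discard all bad walks, all unsuitable walks, and the reverses of unsuitable walks. By Markov's inequality, the discarded measure is at most $\eta+2(1/100+\sqrt\eta)<1/2$. No remaining walk is closed. Hence there is a partition $V=V_1\cup V_2$ such that the remaining walks with one end in each part have measure at least $1/4$. We keep only these walks.

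Let $w(X,Y)$ be the measure of the kept walks from $X$ to $Y$, let $\pi(X)=\mu(X)$, and put $\alpha=1/\log_2(100N)$. Apply Lemma~\ref{maximal} with $\varphi(U)=\pi(U)^\alpha$. This function takes values in $[1/2,1]$, and $\rho(V)\ge1/4$. The resulting set $U$ therefore satisfies
\[
\rho(U)\ge1/8\qquad\text{and}\qquad w(X,U)\ge\mu(X)/16\quad\text{for all }X\in U.
\]
Let $\nu$ be $\mu$ conditioned on the kept walks with both ends in $U$, and let $A=U\cap V_1$. Then $\sum_{X\in A}\nu(X)=1/2$. For $X\in U$ we have $\nu_X\le16\mu_X$ and $\nu(X)\ge1/(1600N)$. Each walk in the support of $\nu_X$ is in conflict with a set of $\nu_X$-measure at most $16\sqrt\eta<1/10$, which proves (d).

\medskip
\emph{The chain.} For $X\in U$, apply Lemma~\ref{coupling} to $\nu_X$, forbidding the pairs in conflict, and let $q_X$ be the resulting function. Choose $e_1$ from $\nu$. If $e_i$ ends at $X$, let $e_{i+1}=f$ with probability $q_X(\bar e_i,f)\nu_X(f)$. This chain is stationary, because $\nu$ is invariant under reversal and $\sum_eq_X(e,f)\nu_X(e)=1$ for all $f$. Properties (a) and (c) hold by construction. The probability of a sequence $(e_1,\dots,e_j)$ is
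\[
\prod_{i=1}^j\nu(e_i)\prod_{i=1}^{j-1}\frac{q_{Z_i}(\bar e_i,e_{i+1})}{\nu(Z_i)},
\]
and this gives (b).

\medskip
\emph{Mixing.} Partition $U$ into nonempty sets $U_1,U_2$ with $\pi(U_1)\le\pi(U_2)$. By Lemma~\ref{maximal}(a), we have $w(U_1,U_1)\le2^{-\alpha}\rho(U)\pi(U_1)$ and $w(U_2,U_2)\le\rho(U)\pi(U_2)$. Hence
\[
w(U_1,U_2)\ge\tfrac12(1-2^{-\alpha})\rho(U)\pi(U_1)\ge\frac{\alpha}{32}\,w(U_1,U).
\]
So the reversible random walk on $U$ with edge weights $w$ has conductance at least $\alpha/32$. Cheeger's inequality~\cite{SJ} states that a reversible chain with conductance $\Phi$ has second largest eigenvalue at most $1-\Phi^2/2$. Put $g=\alpha^2/2048$. Our walk is bipartite, so its spectrum is symmetric about $0$. Its transition operator thus has norm at most $1-g$ on the functions orthogonal to the indicators of $A$ and $U\setminus A$.

We define three self-adjoint operators on $L^2(\nu)$. For a walk $e$ starting at $X$, let
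\[
(Jh)(e)=h(\bar e),\quad(\Pi h)(e)=\sum_fh(f)\nu_X(f),\quad(Qh)(e)=\sum_fq_X(e,f)h(f)\nu_X(f).
\]
The transition operator of the chain $(e_i)$ is $JQ$. The operator $J$ is an isometric involution, $\Pi$ is an orthogonal projection, and $Q\Pi=\Pi Q=\Pi$. By Lemma~\ref{coupling}, the absolute row sums of $Q-\Pi$ are at most $1/2$, so $\|Q-\Pi\|\le1/2$. Consequently,
\begin{equation}\label{contract}
\|Qh\|^2\le\|h\|^2-\tfrac34\|(1-\Pi)h\|^2\qquad\text{and}\qquad\|(1-\Pi)Qh\|\le\|(1-\Pi)h\|.
\end{equation}

Let $L_0$ be the space of functions orthogonal to the indicators of starting in $A$ and of starting in $U\setminus A$. It is invariant under $J$, $\Pi$ and $Q$. On functions of the starting point, $\Pi J\Pi$ is the transition operator of the walk on $U$. Hence $\Pi J\Pi$ has norm at most $1-g$ on $L_0$. Any two orthogonal projections satisfy $\|\Pi+\Pi'\|\le1+\|\Pi\Pi'\|$. Applying this on $L_0$ with $\Pi'=J\Pi J$ gives
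\[
\|(1-\Pi)u\|^2+\|(1-\Pi)Ju\|^2\ge g\|u\|^2\qquad\text{for all }u\in L_0.
\]
Let $h\in L_0$ and $u=Qh$. Using \eqref{contract} for $h$ and for $Ju$, we get
\[
\|QJQh\|^2\le\|h\|^2-\tfrac34g\|u\|^2\le\|h\|^2-\tfrac34g\|QJQh\|^2 .
\]
Thus $(JQ)^2$ has norm at most $(1+3g/4)^{-1/2}$ on $L_0$. It also fixes the indicator of starting in $A$. For $X,Y\in A$ and even $k\ge(\log N)^4$, it follows that
\[
\bigl|\PP[Z_0=X,\ Z_k=Y]-2\nu(X)\nu(Y)\bigr|\le(1+3g/4)^{-k/4}\le N^{-3}\le\nu(X)\nu(Y).
\]
This proves (e).
\end{proof}

We next make precise which vertices count as predictable. Put $\theta=(\log N)^{-12}$. Let $\mu$ be a block measure of length $s$, and suppose that $\mu(X)>0$. Choose a walk from $\mu_X$, let $Y$ be its end, and then choose $f$ from $\mu_Y$. Define
\[
H_\mu(X)=\{v\in V(G):\PP[v\in V(f)]\ge\theta\}.
\]
If $\mu(X)=0$, set $H_\mu(X)=\emptyset$. Since $|V(f)|\le r(s+1)$, we have
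\begin{equation}\label{heavy}
|H_\mu(X)|\le r(s+1)/\theta .
\end{equation}

\begin{lemma}\label{blocks}
There is a block measure $\mu$ of some length $1\le s\le(\log N)^3$ such that, with probability $1-o(1)$, a $\mu$-pair $(e,f)$ has the following two properties.
\begin{itemize}
\item[(a)] The walk $\bar ef$ is simple.
\item[(b)] If $X$ is the end of $e$, then $V(f)\cap H_\mu(X)=\emptyset$.
\end{itemize}
\end{lemma}

We prove this lemma in Section~\ref{s6}.

\begin{proof}[Proof of Lemma~\ref{key} assuming Lemma~\ref{blocks}]
Take $\mu$ and $s$ from Lemma~\ref{blocks}. Declare a walk bad if it is not simple. Two walks starting at $Z$ are in conflict if they share a vertex of $G$ outside $Z$, or if one of them meets $H_\mu(X)$, where $X$ is the end of the other. The two members of a $\mu$-pair are exchangeable, so Lemma~\ref{chain} applies with some $\eta=o(1)$. Let $\nu$, $(e_i)$ and $A$ be as in that lemma. Let $k$ be the least even integer that is at least $(\log N)^4$, and put $R=e_1e_2\cdots e_k$.

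For $i\ge2$, Lemma~\ref{chain}(a) shows that $V(e_i)$ avoids $H_\mu(Z_{i-2})$. Two applications of Lemma~\ref{chain}(c) therefore give, for every $v\in V(G)$,
\begin{equation}\label{light}
\PP[v\in V(e_i)\mid Z_0,e_1,\dots,e_{i-2}]\le32^2\theta .
\end{equation}
Note that $|V(R)|\le r(ks+1)$ and $\theta k\cdot r(ks+1)=O(1/\log N)$. We claim that each of the following holds with probability $1-o(1)$.
\begin{itemize}
\item[(1)] The walk $R$ is simple.
\item[(2)] If $R'$ is a copy of $R$ with the same start $Z_0$, conditionally independent of $R$ given $Z_0$, then $V(R)\cap V(R')=Z_0$.
\item[(3)] If $R'$ is an independent copy of $R$, then $V(R)\cap V(R')=\emptyset$.
\end{itemize}
For (1), every block is simple, and consecutive blocks share only the $r$-set at which they meet. By \eqref{light} and a union bound, with probability $1-o(1)$ no block $e_i$ meets any of $e_1,\dots,e_{i-2}$.

For (2), the two first blocks form a $\nu$-pair. By Lemma~\ref{chain}(d), they share only $Z_0$ with probability $1-o(1)$. Condition on $R'$ and apply \eqref{light} to $e_2,\dots,e_k$. With probability $1-o(1)$, all these blocks avoid $V(R')$. The same holds with $R$ and $R'$ exchanged.

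For (3), every block of $R$ has the same law as $e_2$. So it contains any given vertex with probability at most $32^2\theta$, and a union bound applies again.

Now choose $B_1,\dots,B_t\in A$ independently, with $\PP[B_i=X]=2\nu(X)$. Given these sets, choose walks $R_{ij}$ for $i<j$ independently, where $R_{ij}$ has the law of $R$ conditioned on $Z_0=B_i$ and $Z_k=B_j$. Let $R_{ji}$ be the reverse of $R_{ij}$. By Lemma~\ref{chain}(b), it has the law of $R$ conditioned on $Z_0=B_j$ and $Z_k=B_i$.

Given $B_i=X$, the walks $R_{ij}$ with $j\ne i$ are independent. By Lemma~\ref{chain}(e), the law of each of them is at most twice the law of $R$ given $Z_0=X$. It follows that a single walk $R_{ij}$, two walks $R_{ij},R_{ij'}$ with $j\ne j'$, and two walks with disjoint pairs of indices have laws at most $4$, $8$ and $16$ times the laws in (1), (2) and (3), respectively.

Since $t$ is fixed, with probability $1-o(1)$ all the $R_{ij}$ are simple, any two with a common index $i$ meet exactly in $B_i$, and any two with no common index are disjoint. They then form a copy of $TK_t^{(ks)}[r]$. The length $ks$ is even, and $ks\le2(\log N)^7\le(\log n)^8$.
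\end{proof}

\section{Hitting small sets}\label{s5}

We first show that the ordinary random walk leaves every set of small volume quickly, wherever it starts. The proof is a truncation argument of the kind used for spectral profile bounds~\cite{GMT}. Let $P$ be the transition operator of the ordinary random walk.

\begin{lemma}\label{escape}
For all $W\subseteq V(\Gamma)$, $X\in V(\Gamma)$ and $j\ge0$,
\[
P^j(X,W)\le\bigl(4^{-j}+2M^{-1/2}\bigr)\vol(W).
\]
\end{lemma}

\begin{proof}
We use the inner product $\langle u,u'\rangle=\sum_X\deg_\Gamma(X)u(X)u'(X)$, for which $P$ is a self-adjoint contraction. Let $u\ge0$ be supported on at most $M$ vertices. Applying Lemma~\ref{aux}(b) to the level sets of $u^2$ and integrating gives
\[
\sum_{X\sim Y}\min\{u(X),u(Y)\}^2\le\|u\|^2/32,
\]
where the sum is over ordered adjacent pairs. The same sum with the maximum in place of the minimum is at most $2\|u\|^2$. By the Cauchy--Schwarz inequality, $\langle u,Pu\rangle\le\|u\|^2/4$. Since $P$ has nonnegative entries, each of its principal submatrices of order at most $M$ has norm at most $1/4$. A set of volume at most $M/2$, together with its neighbours, has at most $M$ vertices. Hence $\|Pu\|\le\|u\|/4$ whenever the support of $u$ has volume at most $M/2$.

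We may assume that $W\ne\emptyset$. Put $h_j=P^j\mathbf1_W$ and $\tau=2\vol(W)/M$. We have $\langle h_j,1\rangle=\vol(W)$ for all $j$. So the support of $(h_j-\tau)^+$ has volume at most $M/2$, and $\|\min\{h_j,\tau\}\|^2\le\tau\vol(W)$. Splitting $h_j$ into these two parts gives
\[
\|h_{j+1}\|\le\tfrac14\|h_j\|+\sqrt2\,M^{-1/2}\vol(W).
\]
The lemma follows by iteration, since $\|h_0\|\le\vol(W)$ and $h_j(X)\le\|h_j\|$.
\end{proof}

The next lemma passes from sets of vertices of $\Gamma$ to sets of vertices of $G$. It is the only place where we use \eqref{kst}. Put
\[
\varepsilon=\kappa^2\delta^{r-1}/K .
\]

\begin{lemma}\label{twostep}
There is a constant $C=C(r,t)\ge1$ with the following property. For every $m\ge2$ and every $S\subseteq V(G)$ with $|S|\le m$, there is a set $W\subseteq V(\Gamma)$ with $\vol(W)\le m^C$ such that the ordinary random walk $Y,X,Y'$ started at any $Y\notin W$ satisfies
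\[
\PP[Y'\text{ meets }S\setminus T(Y)]=O(\varepsilon+\kappa/m).
\]
\end{lemma}

\begin{proof}
Let $S'$ be the set of vertices with at least $\sigma$ neighbours in $S$. By \eqref{kst}, $|S'|\le\sigma m^\sigma$. Define
\[
W=\{Y\in V(\Gamma):|N(Y)\cap S'|\ge\sigma\text{ and }|N(Y)|\le m|S'|\}.
\]
If $Y\in W$, then every vertex of $Y$ has at least $\sigma$ neighbours in $S'$. So \eqref{kst} gives $|W|\le(\sigma|S'|^\sigma)^r$. Each member of $W$ has degree at most $(m|S'|)^r$. Thus $\vol(W)\le m^C$ for a suitable $C$.

Fix $Y\notin W$ and put $c=|N(Y)|$. Then $|N(Y)\cap S'|/c\le\max\{\sigma/K,1/m\}$. By Lemma~\ref{aux}(a), and since $r\ge2$,
\[
\PP[X\subseteq S']\le\kappa\max\{\sigma/K,1/m\}^r=O(\kappa/K^2+\kappa/m).
\]
Here $\kappa/K^2\le\varepsilon$, because $\delta^{r-1}\ge1/K$.

It remains to consider the pairs $(X,v)$ such that $X\subseteq N(Y)$, $X\not\subseteq S'$ and $v\in(N(X)\cap S)\setminus T(Y)$. To count them, first choose a vertex $u\in X\setminus S'$, in at most $c$ ways. Next choose $v\in N(u)\cap S$ outside $T(Y)$, in at most $\sigma$ ways. The other vertices of $X$ lie in $N(v)\cap N(Y)$, so they can be chosen in at most $(\delta c)^{r-1}$ ways. For each such pair, the probability that the walk moves to $X$ and then to a set containing $v$ is at most $\kappa\binom cr^{-1}\cdot\kappa r/K$, by \eqref{spread}. The total contribution of these pairs is at most
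\[
\sigma c(\delta c)^{r-1}\cdot\frac{\kappa^2r}{K\binom cr}=O(\varepsilon).\qedhere
\]
\end{proof}

We need a hitting estimate that survives the adjustment made in Lemma~\ref{chain}. Let $b=\lceil(\log K)^2\rceil$, and let $s$ be the least multiple of $b$ that is at least $64C\Lambda$. These will be the lengths of the short and the long blocks. By \eqref{sizes} and $\kappa=O(\log K)$,
\begin{equation}\label{par}
s\le\min\{K^3,(\log N)^3\}\qquad\text{and}\qquad s\varepsilon=O\bigl(\kappa^2K^{-\gamma}+\kappa^2b/K\bigr)=o(1).
\end{equation}

\begin{definition}
A random sequence $(X_0,\dots,X_{2s})$ of vertices of $\Gamma$ is \emph{tame} if the following holds for every multiple $i$ of $b$ with $0\le i<2s$. Given $X_0,\dots,X_i$, the law of $(X_{i+1},\dots,X_{i+b})$ is at most $32$ times the law of $b$ steps of the ordinary random walk from $X_i$.
\end{definition}

\begin{lemma}\label{hit}
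Let $(X_0,\dots,X_{2s})$ be tame, let $i\ge0$ be a multiple of $b$, and let $10\le m\le(\log N)^{16}$. Let $S\subseteq V(G)$ be determined by $X_0,\dots,X_i$, with $|S|\le m$. If $i+4C\log m\le j\le2s$, then
\[
\PP[X_j\text{ meets }S\setminus T(X_{j-2})]=O(\varepsilon+\kappa/m).
\]
\end{lemma}

\begin{proof}
Condition on $X_0,\dots,X_i$, and take $W$ from Lemma~\ref{twostep}. Put $a=j-2-i$, so that $a\ge(C+1)\log_2m$. Tameness and Lemma~\ref{escape} give
\[
\PP[X_{j-2}\in W]\le32^{a/b+1}\bigl(4^{-a}+2M^{-1/2}\bigr)m^C .
\]
As $b\ge5$, the first term is at most $32\cdot2^{-a}m^C\le32/m$. For the second term, note that $a/b\le2s/b=O(\Lambda)$ and $m\le e^{16\Lambda}$, whereas $M=e^{\Lambda^2}$. So this term is at most $e^{O(\Lambda)-\Lambda^2/2}\le1/m$.

Now consider the event that $X_{j-2}\notin W$ and $X_j$ meets $S\setminus T(X_{j-2})$. Condition further on the sequence up to the largest multiple of $b$ that is at most $j-2$. The event is determined within the next two blocks of $b$ steps. Its probability is therefore at most $32^2$ times the corresponding probability for the ordinary random walk. By the Markov property and Lemma~\ref{twostep}, this is $O(\varepsilon+\kappa/m)$.
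\end{proof}

\section{Constructing the blocks}\label{s6}

\begin{proof}[Proof of Lemma~\ref{blocks}]
\emph{Short blocks.} Call a walk $(X_0,\dots,X_a)$ \emph{separated} if $X_j\cap(X_i\cup T(X_i))=\emptyset$ for all $i\ne j$. Let $\mu'$ be the law of $b$ steps of the stationary ordinary random walk. It is a block measure by reversibility. Declare a walk of length $b$ bad if it is not separated. Declare $e$ and $f$ to be in conflict if $\bar ef$ is not separated.

For a $\mu'$-pair $(e,f)$, the walk $\bar ef$ is a stationary ordinary random walk of length $2b$. If $i<j$, then \eqref{spread} and condition~(ii) of Lemma~\ref{key} give
\[
\PP[X_j\text{ meets }X_i\cup T(X_i)]\le(r+K^{1-\gamma})\kappa r/K .
\]
By reversibility, the same bound holds for $i>j$. So Lemma~\ref{chain} applies to $\mu'$ with $\eta=O(b^2\kappa K^{-\gamma})=o(1)$. Let $\mu$ be the law of the concatenation of the first $s/b$ blocks of the resulting chain. By Lemma~\ref{chain}(b), this is a block measure of length $s$, and $s\le(\log N)^3$ by \eqref{par}.

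\medskip
\emph{Long blocks.} Let $(e,f)$ be a $\mu$-pair, and write $\bar ef=(X_0,\dots,X_{2s})$. The first half of this walk has law $\mu$. Given the first half, the second half has law $\mu_{X_s}$. Thus the walk is tame by Lemma~\ref{chain}(c).

Divide the walk into $2s/b$ blocks of length $b$. Let $\mathcal E$ be the event that every two consecutive blocks form a separated walk. By Lemma~\ref{chain}(a), only the two blocks meeting at $X_s$ can fail to do so. Lemma~\ref{chain}(d) then gives $\PP[\mathcal E]=1-o(1)$. On $\mathcal E$ we have
\begin{equation}\label{notwin}
X_j\cap T(X_{j-2})=\emptyset\qquad\text{for all }2\le j\le2s.
\end{equation}

To prove (a), fix $1\le j\le2s$ and put $i=(\lceil j/b\rceil-2)b$. On $\mathcal E$, the set $X_j$ is disjoint from $X_{j'}$ whenever $\max\{i,0\}\le j'<j$. So it suffices to consider $i>0$ and the event that $X_j$ meets $S=X_0\cup\dots\cup X_i$. Take $m=s^3$. Then $|S|\le m\le(\log N)^9$, and since $s\le K^3$, we have $j-i>b\ge4C\log m$. By \eqref{notwin}, Lemma~\ref{hit} and a union bound over $j$,
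\[
\PP[\mathcal E\text{ holds and }\bar ef\text{ is not simple}]=O(s\varepsilon+\kappa/s^2)=o(1).
\]
Here we used \eqref{par} and $s\ge(\log K)^2$.

To prove (b), note that the end of $e$ is $X_0$. Take $i=0$, $S=H_\mu(X_0)$ and $m=(\log N)^{16}$. By \eqref{heavy} and \eqref{par}, we have $|S|\le m$. Every $j$ with $s\le j\le2s$ satisfies $j\ge64C\Lambda=4C\log m$. So \eqref{notwin} and Lemma~\ref{hit} give
\[
\PP[\mathcal E\text{ holds and }V(f)\text{ meets }H_\mu(X_0)]=O\bigl(s\varepsilon+s\kappa/(\log N)^{16}\bigr)=o(1).
\]
This proves Lemma~\ref{blocks}, and with it Lemma~\ref{key} and Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} N.~Alon, M.~Krivelevich and B.~Sudakov, Tur\'an numbers of bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab. Comput.} \textbf{12} (2003), 477--494.

\bibitem{BT} B.~Bollob\'as and A.~Thomason, Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs, \emph{European J. Combin.} \textbf{19} (1998), 883--887.

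\bibitem{Fur} Z.~F\"uredi, On a Tur\'an type problem of Erd\H{o}s, \emph{Combinatorica} \textbf{11} (1991), 75--79.

\bibitem{GMT} S.~Goel, R.~Montenegro and P.~Tetali, Mixing time bounds via the spectral profile, \emph{Electron. J. Probab.} \textbf{11} (2006), 1--26.

\bibitem{GJN} A.~Grzesik, O.~Janzer and Z.~L.~Nagy, The Tur\'an number of blow-ups of trees, \emph{J. Combin. Theory Ser. B} \textbf{156} (2022), 299--309.

\bibitem{Jan} O.~Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, \emph{Israel J. Math.} \textbf{253} (2023), 813--840.

\bibitem{JLMY} T.~Jiang, S.~Letzter, A.~Methuku and L.~Yepremyan, Rainbow clique subdivisions and blow-ups, arXiv:2108.08814v1 (2021).

\bibitem{JN} T.~Jiang and A.~Newman, Small dense subgraphs of a graph, \emph{SIAM J. Discrete Math.} \textbf{31} (2017), 124--142.

\bibitem{KS} J.~Koml\'os and E.~Szemer\'edi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} \textbf{5} (1996), 79--90.

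\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz, \emph{Colloq. Math.} \textbf{3} (1954), 50--57.

\bibitem{KW} P.~Kuang and Y.~Wang, Nearly tight bound for rainbow clique subdivisions in properly edge-colored graphs and applications, arXiv:2602.08390 (2026).

\bibitem{LM} H.~Liu and R.~Montgomery, A solution to Erd\H{o}s and Hajnal's odd cycle problem, \emph{J. Amer. Math. Soc.} \textbf{36} (2023), 1191--1234.

\bibitem{Mad} W.~Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} \textbf{174} (1967), 265--268.

\bibitem{SJ} A.~Sinclair and M.~Jerrum, Approximate counting, uniform generation and rapidly mixing Markov chains, \emph{Inform. and Comput.} \textbf{82} (1989), 93--133.

\bibitem{Tom} I.~Tomon, Robust (rainbow) subdivisions and simplicial cycles, \emph{Adv. Comb.} (2024), Paper No.~1.

\end{thebibliography}

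\end{document}
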